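\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Comment on continued-fraction theories of collective modes in liquids: the depth needed for adiabatic sound and for hydrodynamic line widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long-wavelength spectrum of a liquid given by the continued fraction for the density-density correlation function, closed at an arbitrary level $N$ by a smooth terminator. Two numbers control the result: a time $s_N$, equal to $\frac12\sum_{n=3}^N\Delta_n^{-1}$ to leading order for regular relaxation parameters $\Delta_n$, and a mismatch factor of the terminator. At finite mismatch, sound is isothermal if and only if $ks_N^2\to0$, and the adiabatic Rayleigh-Brillouin triplet appears if and only if $ks_N^2\to\infty$. The line widths become accurate only on the larger scale $s_N\sim1/k$, and we obtain both in closed form.
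\end{abstract}
\maketitle

In a recent Comment \cite{Bry21}, Bryk, Mryglod and Ruocco examined the dynamic structure factor proposed in \cite{Mok18} and applied to liquid gallium in \cite{Khu20,Khu21}. It comes from the Mori continued fraction, closed at the fourth relaxation parameter. They found that it gives the isothermal speed of sound $c_T$ instead of the adiabatic one $c_s$, and that it misses the thermal origin of the Rayleigh peak. The same closure can be imposed at any level \cite{Mok18}, and the relaxation parameters themselves are exact. One should therefore ask whether a deeper fraction removes the defect, and at what depth. Here we answer both questions and find the spectrum throughout the transition.

In the generalized collective modes theory the difficulty does not arise, because the energy density is one of the dynamic variables \cite{deS88,Mry95}. For a single continued fraction, it is known that a non-decaying component shows up in a product of recurrence coefficients \cite{Lee01}. It is also known that attaching a uniform tail to the chain gives such a component a finite lifetime \cite{Yat20}, an idea which underlies our Eq.~(\ref{low}). The closest results on large depth concern transport coefficients \cite{Wan24}, the convergence of terminated fractions \cite{Pin25} and the universality of their remainders \cite{Lun25}. The theorems there treat a fixed spectrum, regular or with a power-law singularity at zero frequency. In a liquid the memory function contains a thermal peak of finite weight whose width vanishes as $k^2$, so that $N\to\infty$ and $k\to0$ must be taken together. To our knowledge this joint limit has not been obtained before.

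Let $F(k,t)$ be the normalized density-density correlation function. Its Laplace transform is
\begin{equation}\label{cf}
\tilde F(k,z)=\cfrac{1}{z+\cfrac{\Delta_1^2}{z+k^2G(z)}}~,\qquad
k^2G(z)=\cfrac{\Delta_2^2}{z+\cfrac{\Delta_3^2}{z+\cdots}}~,
\end{equation}
where $G(z)=\int z\,d\nu(\omega)/(z^2+\omega^2)$. The measure $\nu$ is even and positive, and we take all its moments to be finite. For $k\to0$ one has $\Delta_1^2/k^2\to c_T^2$, and the total weight $\Delta_2^2/k^2$ of $\nu$ has a finite limit. Below, $C$ denotes constants independent of $k$ and $N$, $a\simeq b$ means $a/b\to1$, and $a\asymp b$ means that $a/b$ stays between two positive constants.

A closure of depth $N\ge3$ keeps $\Delta_1,\dots,\Delta_N$ and replaces the remainder $\Delta_N^2/(z+\cdots)$ by $\Delta_N\theta(z)$. We denote the results by $F_N$ and $G_N$. The terminator $\theta$ is positive real, i.e., analytic with ${\rm Re}\,\theta\ge0$ for ${\rm Re}\,z>0$ and real for $z>0$. It may depend on $k$ and $N$. We call it smooth if $0<\theta(0)<\infty$ and $\theta(z)/\theta(0)\to1$ uniformly for $|z|\le Ck$, ${\rm Re}\,z\ge0$. The scheme of \cite{Mok18} has $N=4$ and $\theta=(\sqrt{z^2+4\Delta_N^2}-z)/2\Delta_N$, so that $\theta(0)=1$. Exponential and Gaussian memory functions with microscopic decay times are smooth too.

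Linearized hydrodynamics gives $G=D_V+w/(z+\eps)$ \cite{Boo80}, with
$$
w=c_s^2-c_T^2=(\gamma-1)c_T^2>0,\qquad \eps=\gamma D_Tk^2 .
$$
Here $\gamma$ is the ratio of specific heats, $D_T>0$ is the thermal diffusivity and $D_V>0$ is the longitudinal kinematic viscosity. The corresponding spectral density is
\begin{equation}\label{hyd}
\frac{D_V}{\pi}\,\frac{\omega^2+\kappa^2}{\omega^2+\eps^2}~,\qquad
\kappa^2=\eps^2+\frac{w\eps}{D_V}~.
\end{equation}
Note that $\kappa\simeq c_sk/q$, where $q^2=D_V/[(\gamma-1)D_T]$. Our hypothesis on the dynamics is that the liquid obeys hydrodynamics:

(H) Near $\omega=0$ the measure $\nu$ has a density, whose ratio to (\ref{hyd}) tends to 1 as $(k,\omega)\to(0,0)$.

No rate of convergence and no particular high-frequency shape are assumed. We divide out the thermal peak and define the viscous spectrum
\begin{equation}\label{visc}
d\nu_v=\frac{1}{D_V}\frac{\omega^2+\eps^2}{\omega^2+\kappa^2}\,d\nu~,\qquad
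G_v(z)=\int\frac{z\,d\nu_v}{z^2+\omega^2}
=\cfrac{1}{zm_2+\cfrac{1}{zm_3+\cdots}}~.
\end{equation}
The coefficients $m_n>0$ have the dimension of time. At level $n$ the subscripts e and o denote the even and the odd member of the pair $\{n-1,n\}$. We put
\begin{equation}\label{defs}
s_n=\frac12\sum_{j=2}^n m_j,\qquad Z_n=\sqrt{m_\od/m_\ev},\qquad
r_N=Z_N\,\theta(0)^{(-1)^N}.
\end{equation}
The mismatch $r_N$ has a simple meaning: the same closure applied to the viscous spectrum alone would return the viscosity $r_ND_V$.

Our result is the following. Assume (H), let $k\to0$ with any $N=N(k)$, and let the terminator be smooth with $r_N\asymp1$. Put $x=\kappa s_N$, $p=\tanh x$ and $\tau_N=G_N(0)/w$.

(i) If $ks_N^2$ is bounded, then $\tau_N\asymp s_N^2$, and $\tau_N\simeq r_Nws_N^2/D_V$ when $s_N\to\infty$. If $k\tau_N\to\lambda$, then for $\zeta>0$
\begin{equation}\label{cross}
k\tilde F_N(k,k\zeta)\to
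\left[\zeta+\frac{c_T^2}{\zeta+w\lambda/(1+\lambda\zeta)}\right]^{-1}.
\end{equation}
For $\lambda=0$ this means $F_N(k,t/k)\to\cos c_Tt$. For $\lambda>0$ it describes a spurious relaxation of the Mandelstam-Leontovich type.

(ii) If $ks_N^2\to\infty$, the hydrodynamic limit is recovered:
\begin{equation}\label{euler}
F_N(k,t/k)\to1-\gamma^{-1}+\gamma^{-1}\cos c_st .
\end{equation}

(iii) If $ks_N^2\to\infty$ and $x$ is bounded, then the normalized spectrum $S_N(k,\omega)/S(k)$ differs from a sum of three Lorentzians by an amount whose integrated modulus tends to zero. One has weight $1-1/\gamma$, centre $0$ and half-width $\Gamma_R$. The other two have weights $1/2\gamma$, centres $\pm c_sk\,[1+o(1)]$ and half-width $\Gamma_B$. The half-widths are
\begin{align}
\Gamma_R&=D_Tk^2\,\frac{\coth^2x}{r_N}~,\label{GR}\\
\Gamma_B&=\frac{[D_V+(\gamma-1)D_T]k^2}{2}\;
\frac{r_N(1+q^2)}{r_N^2(q\sin qx+p\cos qx)^2+(q\cos qx-p^{-1}\sin qx)^2}~.\label{GB}
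\end{align}

(iv) Suppose also that the relaxation parameters are regular, in the sense that $Z_n\to1$ whenever $k\to0$ and $s_n\to\infty$. Then, for $s_N\to\infty$ and bounded $x$,
\begin{equation}\label{ell}
r_N\simeq\theta(0)^{(-1)^N},\qquad s_N\simeq\frac12\sum_{n=3}^N\frac1{\Delta_n(k)}~.
\end{equation}

Passing to subsequences, one sees from (i) and (ii) that $ks_N^2\to0$ is necessary and sufficient for isothermal sound, and $ks_N^2\to\infty$ is necessary and sufficient for (\ref{euler}). The regularity in (iv) says that the usual product formula for a transport coefficient \cite{Wan24,Pin25} converges for the viscous spectrum. It is not needed in (i)--(iii).

Let us derive these statements. We begin with the viscous fraction, for which we use the rescaling argument of Eichinger, Luki\'c and Simanek \cite{Eic21}. The measure $\nu_v$ has bounded total weight, so $m_2\ge1/C$. By (H) its density tends to $1/\pi$ near the origin. Therefore
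\begin{equation}\label{Gv1}
G_v(z)\to1\qquad\text{for }k\to0,\ z\to0^+ .
\end{equation}
The fraction (\ref{visc}) is equivalent to the recurrence
\begin{equation}\label{rec}
y_{n+1}=y_{n-1}-zm_ny_n\quad(n\ge2),\qquad G_v=y_2/y_1 .
\end{equation}
Place cells of lengths $m_2,m_3,\dots$ along the half-line $\sigma\ge0$, and let $\chi(\sigma)$ be 1 on even cells and 0 on odd cells. Then (\ref{rec}) gives the values at the cell boundaries of a solution of
$$
dy_\od/d\sigma=-z\chi\,y_\ev,\qquad dy_\ev/d\sigma=-z(1-\chi)\,y_\od .
$$

We use the theorem of de Branges in its diagonal form \cite{Rem18}. Every positive real function is the Weyl function $y_\ev(0)/y_\od(0)$ of exactly one such system with measurable $0\le\chi\le1$. Weyl functions converge for all $z>0$ if and only if the integrals $\int_0^\sigma\chi$ converge locally uniformly. The remainders of $G_v$ are positive real, so our cells form the initial part of the system belonging to $G_v$, whether or not its moment problem is determinate.

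The constant function 1 belongs to $\chi=1/2$. If $s_n\to\infty$, then $G_v(\zeta/s_n)\to1$ by (\ref{Gv1}), and hence $\int_0^\sigma(\chi-\frac12)=o(s_n)$ uniformly for $\sigma\le2s_n$. It follows that
\begin{equation}\label{equi}
\sum_{{\rm even}\ j\le n}m_j\simeq\sum_{{\rm odd}\ j\le n}m_j\simeq s_n,\qquad
\max_{j\le n}m_j=o(s_n).
\end{equation}
For bounded $|z|s_n$ the iteration series of the system converges term by term under an exponential majorant. This gives
\begin{equation}\label{transfer}
\begin{pmatrix}y_2\\y_1\end{pmatrix}=
\left[\begin{pmatrix}\cosh zs_n&\sinh zs_n\\ \sinh zs_n&\cosh zs_n\end{pmatrix}+o(1)\right]
\begin{pmatrix}y_\ev\\y_\od\end{pmatrix}.
\end{equation}

Next we restore the thermal peak exactly. A partial-fraction decomposition of (\ref{visc}) yields
\begin{equation}\label{GGv}
G(z)=\frac{D_V(z^2-\kappa^2)\,G_v(z)+w\,G_v(\eps)\,z}{z^2-\eps^2}~.
\end{equation}
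Write $G=1/(za_2+1/(za_3+\cdots))$, so that $a_2=k^2/\Delta_2^2$ and $a_{n-1}a_n=\Delta_n^{-2}$. The associated recurrence is $u_{n+1}=u_{n-1}-za_nu_n$. Multiplication of a weight by a rational function is a classical operation \cite{Uva69}. We need it in the form of a Darboux transformation, which we verify directly.

Let $U_n$ solve (\ref{rec}) at $z=-\kappa$ with $U_1=0$, $U_2=1$. Let $f_n$ solve it at $z=\eps$ with $f_1=1$, $f_2=G_v(\eps)$. All $f_n$ are positive, since their ratios are remainders of $G_v$. For any solution $y_n$ at a general $z$, and with $\rho=(\kappa^2-\eps^2)/(\kappa^2-z^2)$, define
\begin{gather}
X_n=\kappa U_nf_{n'}+\eps U_{n'}f_n,\qquad Y_n=\kappa U_ny_{n'}+zU_{n'}y_n,\nonumber\\
V_n=X_{n'}y_n-\rho f_nY_{n'},\qquad v_n=V_n/X_n .\label{darb}
\end{gather}
Here $n'$ is either neighbour $n\pm1$. By (\ref{rec}) the choice does not matter, and
\begin{equation}\label{incr}
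X_{n+1}-X_{n-1}=(\kappa^2-\eps^2)m_nU_nf_n,\qquad
Y_{n+1}-Y_{n-1}=(\kappa^2-z^2)m_nU_ny_n,
\end{equation}
with $X_1=\eps$ and $X_2=\kappa$. Using the neighbour $n$ in both $V_{n+1}$ and $V_{n-1}$, one finds
\begin{multline*}
X_{n-1}V_{n+1}-X_{n+1}V_{n-1}=-m_n\big[X_{n-1}(zX_ny_n-\rho\eps f_nY_n)\\
+(\kappa^2-\eps^2)U_nf_n(X_ny_{n-1}-\rho f_{n-1}Y_n)\big].
\end{multline*}
The definitions give $\eps X_{n-1}+(\kappa^2-\eps^2)U_nf_{n-1}=\kappa X_n$ and $zY_{n-1}+(\kappa^2-z^2)U_ny_{n-1}=\kappa Y_n$. These two identities reduce the square bracket to $zX_nV_n$. Thus $v_n$ obeys (\ref{rec}) with $m_n$ replaced by $m_nX_n^2/(X_{n-1}X_{n+1})$.

The first two values are $v_1=\kappa(1-\rho)y_1/\eps$ and $v_2=(\eps y_2-\rho zf_2y_1)/\kappa$. With $A=D_V\kappa^2/\eps^2\simeq w/\eps$ we get
\begin{equation}\label{input}
A\,\frac{v_2}{v_1}=\frac{D_V(z^2-\kappa^2)\,y_2/y_1+wf_2z}{z^2-\eps^2}~.
\end{equation}
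For $y_2/y_1=G_v$ this is $G$, by (\ref{GGv}). For that solution $y_{n+1}/y_n=O(1/z)$ as $z\to+\infty$. Then (\ref{darb}) with $n'=n+1$ shows that $v_{n+1}/v_n=O(1/z)$ as well. Uniqueness of the continued fraction now gives
\begin{equation}\label{an}
a_n=A^{-(-1)^n}\,\frac{m_nX_n^2}{X_{n-1}X_{n+1}}~,\qquad u_\ev=Av_\ev,\qquad u_\od=v_\od .
\end{equation}
The closure is the boundary condition $u_\ev/u_\od=\sqrt{a_\od/a_\ev}\;\theta(z)^{(-1)^N}$ at level $N$, and $G_N=u_2/u_1$.

We now estimate these quantities for bounded $x$ and $n\le N$. Since $\eps s_N\to0$, Eqs.~(\ref{Gv1}) and (\ref{rec}) give $f_n\to1$ uniformly. Further, $1\le U_\ev\le C$ and $U_\od=\kappa\sum m_jU_j$, with the sum over even $j<\od$. Recalling that $\kappa^2\asymp\eps$ and using (\ref{equi}), we obtain
\begin{equation}\label{Xb}
X_\ev\asymp\kappa,\qquad X_\od\asymp\eps s_n,\qquad X_{n+1}\asymp X_{n-1}.
\end{equation}
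If $s_n\to\infty$, Eqs.~(\ref{equi}), (\ref{transfer}) and (\ref{incr}) sharpen this to
\begin{equation}\label{Xa}
X_\ev\simeq\kappa U_\ev\simeq\kappa\cosh\kappa s_n,\qquad
X_\od\simeq\kappa U_\od\simeq\kappa\sinh\kappa s_n,\qquad X_{n+1}\simeq X_{n-1}.
\end{equation}
At $z=0$ one has $u_2/u_1=u_\ev/u_\od$. Hence (\ref{an}) yields
\begin{equation}\label{G0}
G_N(0)\asymp r_Ns_N^2,\qquad\text{and}\qquad
G_N(0)\simeq r_N\,\frac{w}{\eps}\,\tanh^2x\quad\text{if }s_N\to\infty .
\end{equation}
This contains the statements on $\tau_N$ in (i).

Statement (iv) follows at once. By (\ref{an}), (\ref{Xb}) and (\ref{Xa}), the ratio of $\Delta_n^{-1}$ to $\sqrt{m_{n-1}m_n}$ is bounded, and it tends to 1 when $s_n\to\infty$. It remains to sum the identity $m_{n-1}+m_n=(Z_n+Z_n^{-1})\sqrt{m_{n-1}m_n}$ over $n$. The levels with bounded $s_n$ contribute only $O(1)$.

Consider next the frequencies with $|z|\le Ck$, ${\rm Re}\,z\ge0$ and $|z|s_N\to0$. In this paragraph and the next, $i$ is odd, $j$ is even, and sums run over the levels $2,\dots,N-1$. Put $M_i=\sum_{j>i}a_j$ and $M=M_1$. From (\ref{incr}) and (\ref{an}),
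$$
a_j=\frac1w\,\frac{X_j^2}{\kappa^2U_jf_j}\left(\frac{\eps}{X_{j-1}}-\frac{\eps}{X_{j+1}}\right).
$$
The middle factor is bounded and the last one telescopes, so $M_i\le C/s_i$. The middle factor also tends to 1 wherever $s_j$ is bounded. Since $X_1=\eps$, it follows that $M\to1/w$ if $s_N\to\infty$. For odd levels, (\ref{an}) and (\ref{Xb}) give $a_i\le Cm_is_i^2$. Consequently
\begin{equation}\label{sums}
\sum_ia_i\le Cs_N^3,\qquad\sum_ia_iM_i\le Cs_N^2,\qquad\sum_ia_iM_i^2\le Cs_N .
\end{equation}

Normalize the solution at level $N$ by $u_\ev=1$, $u_\od=g$. Smoothness of $\theta$ gives $g\simeq1/G_N(0)$, so that $|g|\asymp s_N^{-2}$. The recurrence becomes
$$
u_j=1+z\sum_{i>j}a_iu_i,\qquad u_i=g+z\sum_{j>i}a_ju_j .
$$
Thus $|u_i|\le|g|+|z|M_i\max_j|u_j|$, and (\ref{sums}) implies $u_j=1+O(|z|s_N)$. Summation by parts gives $u_1=g+zMu_2-z^2\sum_ia_iM_iu_i$. By (\ref{sums}) the last term is $O(|z|^2)=o(|g|)$. We arrive at
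\begin{equation}\label{low}
\frac1{G_N(z)}=zM+\frac{1+o(1)}{G_N(0)}~.
\end{equation}
If $ks_N^2$ is bounded, this applies at $z=k\zeta$ and gives $kG_N(k\zeta)\to w\lambda/(1+\lambda\zeta)$. The case of bounded $s_N$ is included, with $\lambda=0$. Insertion into (\ref{cf}) proves (i).

Equation~(\ref{low}) does not reach the sound frequency when $x$ tends to a positive limit. There we use the exact transformation instead. Let $z=\kappa\zeta$, with $\zeta$ bounded and away from $0$ and $\pm1$, and let $r_N\to r$. By (\ref{an}), (\ref{Xa}) and (\ref{G0}), the boundary condition becomes $V_\ev/V_\od\to rp$. In the same limit $\rho\to1/(1-\zeta^2)$, and (\ref{darb}) reads
$$
\begin{pmatrix}V_\ev\\V_\od\end{pmatrix}=\frac{\kappa\zeta\cosh x}{\zeta^2-1}
\left[\begin{pmatrix}\zeta p&1\\p&\zeta\end{pmatrix}+o(1)\right]
\begin{pmatrix}y_\ev\\y_\od\end{pmatrix}.
$$
The matrix is invertible, and so $y_\ev:y_\od\to(r\zeta-p^{-1}):(\zeta-rp)$. Equations~(\ref{transfer}) and (\ref{input}) then give
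\begin{gather}
G_N(z)=\frac{wf_2}{z}+D_V(1-\zeta^{-2})R(\zeta)+o(1),\label{high}\\
R(\zeta)=\frac{r(\zeta\cosh\zeta x-p\sinh\zeta x)+\zeta\sinh\zeta x-p^{-1}\cosh\zeta x}
{r(\zeta\sinh\zeta x-p\cosh\zeta x)+\zeta\cosh\zeta x-p^{-1}\sinh\zeta x}~,\nonumber
\end{gather}
wherever the denominator is nonzero. At the sound frequency, $\zeta={\rm i}q$, the denominator equals
$$
-r(q\sin qx+p\cos qx)+{\rm i}\,(q\cos qx-p^{-1}\sin qx).
$$
It cannot vanish, because the two brackets are independent linear forms in $\sin qx$ and $\cos qx$. The numerator times the conjugate denominator has real part $r(1+q^2)$. Hence ${\rm Re}\,R({\rm i}q)$ is precisely the last factor in (\ref{GB}).

We can now read off the three lines in (iii), passing to a subsequence on which $x$ and $r_N$ converge. For $|z|\le C/\tau_N$, Eq.~(\ref{low}) gives $G_N\simeq w/(z+1/\tau_N)$. Since $k\tau_N\to\infty$, Eq.~(\ref{cf}) reduces to
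\begin{equation}\label{ray}
\tilde F_N\simeq\frac{G_N}{c_T^2+zG_N}\simeq\frac{1-1/\gamma}{z+1/(\gamma\tau_N)}~.
\end{equation}
Together with (\ref{G0}) this is the central line, with the width (\ref{GR}).

For imaginary $z\simeq{\rm i}c_sk$ we have
$$
G_N=W/z+D\,[1+o(1)],
$$
where $W$ and $D$ do not depend on $z$, $W$ is real, $W\to w$, $|D|\asymp{\rm Re}\,D$ and $kD\to0$. For a positive limit of $x$ this is (\ref{high}), with $D=D_V(1+q^{-2})R({\rm i}q)$. For $x\to0$ it follows from (\ref{low}), with $W=1/M$ and $D=(\gamma-1)\Gamma_R/k^2$. Put $\Omega^2=\Delta_1^2+k^2W\simeq c_s^2k^2$. For imaginary $z$ with $|z-{\rm i}\Omega|\le Ck^2|D|$ we obtain
\begin{equation}\label{bri}
\tilde F_N=\frac{z+k^2G_N}{z^2+\Delta_1^2+zk^2G_N}\simeq\frac{1/2\gamma}{z-{\rm i}\Omega+k^2D/2}~.
\end{equation}
The half-width $k^2\,{\rm Re}\,D/2$ agrees with (\ref{GB}) in both cases, since the last factor there behaves as $1/[r_N(1+q^2)x^2]$ for $x\to0$. The line at negative frequency follows by symmetry.

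The three frequency windows are disjoint. As $C$ grows they contain an arbitrarily large part of the three Lorentzians, whose weights add up to 1. The spectrum of the closure is also nonnegative with total weight 1, so no weight is left outside the windows in the limit. This proves (iii). It also proves (ii) for bounded $x$, because both widths are $o(k)$.

If $x\to\infty$, choose a level $n<N$ with $\kappa s_n\to1$, which is possible by (\ref{equi}). For real $z>0$ the deeper levels act as a terminator at level $n$ with some positive mismatch $r$. The derivation of (\ref{high}) applies to every limit $r\in[0,\infty]$. For $\zeta>1$ the coefficient of $r$ and the remaining part of the denominator of $R$ are both positive, so $R$ is bounded uniformly in $r$. Therefore $zG_N\to w$. Inserting this into (\ref{cf}) and using the continuity theorem for Laplace transforms gives (\ref{euler}), which completes the derivation.

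Let us check the result on some simple cases. At fixed $N$ the time $s_N$ is bounded, for otherwise repeated use of (\ref{equi}) would give $m_2=o(m_2)$. When $\Delta_2/k$, $\Delta_3,\dots,\Delta_N$ and $\theta(0)$ have finite nonzero limits, so does $G_N(0)$, and (\ref{G0}) gives $r_N\asymp1$. Thus $\lambda=0$, and the case $N=4$ is the conclusion of \cite{Bry21}.

For growing $N$, take a $k$-independent viscous spectrum with a continuous density equal to $1/\pi$ at the origin. The measure $\nu$ defined by (\ref{visc}) then satisfies (H). Suppose that the coefficients $b_n=(m_{n-1}m_n)^{-1/2}$ obey $b_{n+1}/b_n\to1$ and $\sum1/b_n=\infty$, and that the second differences of $\ln b_n$ are absolutely summable. Since $Z_{n+1}/Z_n=(b_n/b_{n+1})^{(-1)^n}$, the sequence $Z_n$ converges, and (\ref{equi}) forces its limit to be 1. So (iv) applies. This covers the semicircular, Gaussian and hyperbolic-secant spectra, for which $b_n$ grows as $n^\alpha$ with $\alpha=0$, $1/2$ and $1$.

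For $\alpha<1$, adiabatic sound requires $N\gg k^{-1/(2-2\alpha)}$, and the widths require $N$ of order $k^{-1/(1-\alpha)}$. For $\alpha=1$ the two conditions become $\ln N\gg k^{-1/2}$ and $\ln N$ of order $1/k$. With the terminator of \cite{Mok18} one has $r_N\to1$. The Rayleigh line is then always too broad, by the relative amount $1/\sinh^2x$, while the relative error of the Brillouin width is $O(e^{-2x})$ for large $x$. Any prescribed accuracy is therefore reached at a finite value of $x$.

We conclude that the defect found in \cite{Bry21} belongs to every fixed depth, and that a single continued fraction does recover the thermal fluctuations if it is deep enough. It does so in two stages. The positions and weights of the lines become correct beyond $s_N\sim k^{-1/2}$, and their widths only beyond $s_N\sim k^{-1}$. Between these scales the spectrum is a sharp triplet with the right speed of sound and the right Landau-Placzek ratio, but its widths are fixed by the depth of the fraction and are much too large.

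A separate question is whether the failure at fixed depth depends on (H), which is an assumption about the liquid. It does not, as an estimate in the spirit of Mazur's inequality \cite{Maz69} shows. Let $L$ be the Liouville operator, and let $Q$ project orthogonally to the density and to the normalized longitudinal current $J$. With $\varphi=QLJ$ one has, for $z>0$,
$$
k^2G(z)=z\,\langle\varphi,[z^2+(QLQ)^2]^{-1}\varphi\rangle .
$$
Let $h$ be the normalized energy density, orthogonalized to the particle density. Then $|\langle\varphi,h\rangle|^2=[\gamma(k)-1]\Delta_1^2$, where $\gamma(k)\to\gamma$ is the generalized ratio of specific heats \cite{deS88}. Energy conservation gives $\|QLh\|\le ck$, with a constant $c>0$ fixed by static fluctuations of the energy current. The Cauchy-Schwarz inequality yields
$$
k^2G(z)\ge[\gamma(k)-1]\,\Delta_1^2\,\frac{z}{z^2+c^2k^2}~.
$$
At fixed depth, with the finite limits assumed above, $G_N(ck)$ stays bounded. Since $\sup_t|F-F_N|\ge z|\tilde F-\tilde F_N|$, the choice $z=ck$ in (\ref{cf}) gives
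\begin{equation}
\liminf_{k\to0}\,\sup_t|F(k,t)-F_N(k,t)|\ge
\frac{c_T^2\,(c_s^2-c_T^2)}{(c^2+c_T^2)(2c^2+c_T^2+c_s^2)}>0 .
\end{equation}
This bound uses neither ergodicity nor the existence of transport coefficients.

\begin{thebibliography}{99}
\bibitem{Bry21} T. Bryk, I. Mryglod, and G. Ruocco, arXiv:2104.00375 (2021).
\bibitem{Mok18} A. V. Mokshin and B. N. Galimzyanov, J. Phys.: Condens. Matter {\bf 30}, 085102 (2018).
\bibitem{Khu20} R. M. Khusnutdinoff {\it et al.}, Phys. Rev. B {\bf 101}, 214312 (2020).
\bibitem{Khu21} R. M. Khusnutdinoff {\it et al.}, Phys. Rev. B {\bf 103}, 099901 (2021).
\bibitem{deS88} I. M. de Schepper {\it et al.}, Phys. Rev. A {\bf 38}, 271 (1988).
\bibitem{Mry95} I. M. Mryglod, I. P. Omelyan, and M. V. Tokarchuk, Mol. Phys. {\bf 84}, 235 (1995).
\bibitem{Lee01} M. H. Lee, Phys. Rev. Lett. {\bf 87}, 250601 (2001).
\bibitem{Yat20} D. J. Yates, A. G. Abanov, and A. Mitra, arXiv:2009.00057 (2020).
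\bibitem{Wan24} J. Wang, M. H. Lamann, R. Steinigeweg, and J. Gemmer, Phys. Rev. B {\bf 110}, 104413 (2024).
\bibitem{Pin25} G. Pinna, O. Lunt, and C. von Keyserlingk, arXiv:2505.00089 (2025).
\bibitem{Lun25} O. Lunt, T. Kriecherbauer, K. T-R McLaughlin, and C. von Keyserlingk, arXiv:2504.18311 (2025).
\bibitem{Boo80} J. P. Boon and S. Yip, {\it Molecular Hydrodynamics} (McGraw-Hill, New York, 1980).
\bibitem{Eic21} B. Eichinger, M. Luki\'c, and B. Simanek, arXiv:2108.01629 (2021).
\bibitem{Rem18} C. Remling, {\it Spectral Theory of Canonical Systems} (De Gruyter, Berlin, 2018), Chaps. 5 and 6.
\bibitem{Uva69} V. B. Uvarov, USSR Comput. Math. Math. Phys. {\bf 9}(6), 25 (1969).
\bibitem{Maz69} P. Mazur, Physica {\bf 43}, 533 (1969).
\end{thebibliography}
\end{document}
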